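# Bundle and Shuffle: A Short Proof of the Bringmann–Cassis Knapsack Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Cassis solved 0-1 Knapsack in randomized time $\tilde O((p_{\max}W)^{2/3}(nw_{\max})^{1/3}+nw_{\max})$, and in the symmetric time with weights and profits exchanged. We prove both bounds, in a stronger form, with one dynamic program. It cuts items of equal weight (or equal profit) into small bundles, shuffles the bundles, and keeps a narrow table. The only nontrivial result we quote for this is Hoeffding's inequality. In an independent last section, we also give a short proof of their near-convex convolution theorem.

## 1. Introduction

A 0-1 Knapsack instance has $n$ items, with weights $w_i\in\mathbb N$ and profits $p_i\in\mathbb N$, and a capacity $W$. The task is to find a set of weight at most $W$ with the largest possible profit, $\mathrm{OPT}$. Let $w_{\max},p_{\max}\ge1$ be the largest weight and profit. We count arithmetic operations, and $\tilde O$ hides factors polylogarithmic in $n$ and the largest input number.

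The main result of Bringmann and Cassis is the following.

**Theorem 1** ([BC, Theorems 1 and 2]). *There are randomized algorithms that solve 0-1 Knapsack with high probability in times*
$$\tilde O\big((p_{\max}W)^{2/3}(nw_{\max})^{1/3}+nw_{\max}\big)\quad\text{and}\quad \tilde O\big((w_{\max}\mathrm{OPT})^{2/3}(np_{\max})^{1/3}+np_{\max}\big).$$

One may assume $W\le nw_{\max}$ and $\mathrm{OPT}\le np_{\max}$. This gives the coarser forms $\tilde O(nw_{\max}p_{\max}^{2/3})$ and $\tilde O(np_{\max}w_{\max}^{2/3})$.

We prove a stronger statement. Put
$$u=\min\{w_{\max},p_{\max}\},\qquad M=\min\{W,\mathrm{OPT}\}.$$

**Theorem 2.** *For every constant $c>0$, there is an algorithm running in time $\tilde O(n+u\sqrt{nM})$ that always returns a feasible set, and returns an optimal set with probability at least $1-n^{-c}$.*

**Theorem 2 implies Theorem 1.** Let $(A,B)$ be either $(nw_{\max},\,p_{\max}W)$ or $(np_{\max},\,w_{\max}\mathrm{OPT})$. Then $n\le A$. Since $u^2\le w_{\max}p_{\max}$, we also have $u\sqrt{nM}\le\sqrt{AB}$. Finally, $\sqrt{AB}\le A$ if $B\le A$, and $\sqrt{AB}\le B^{2/3}A^{1/3}$ otherwise. ∎

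### Previous proofs and best known bounds

The known routes to Theorem 1 each pass through a substantial tool.

1. **Near-convex convolution.** The original proof merges random groups of items in a binary tree and shows that all tables remain near-concave. Each merge uses a recursive geometric decomposition and output-sensitive sparse convolution. Vaughn [Va] simplified the analysis of this convolution step, keeping the decomposition and sparse convolution. Bui [Bu] made the step faster by a logarithmic factor.

2. **Monotone convolution.** Bringmann, Dürr and Polak [BDP] obtained the stronger bounds $\tilde O(n+W\sqrt{p_{\max}})$ and $\tilde O(n+(nw_{\max}p_{\max})^{1/3}W^{2/3})$, and their symmetric versions. They keep the tree, add a balancing reduction, and extend the monotone min-plus convolution algorithm of Chi, Duan, Xie and Zhang.

3. **Additive combinatorics.** He and Xu [HX] gave a very simple $\tilde O(n^{3/2}u)$ algorithm, which suffices when $n$ is small. To cover the coarser forms of Theorem 1 for all $n$, they add an $\tilde O(n+u^{5/2})$ algorithm based on a theorem of Erdős and Graham. Large $n$ can also be handled by the $\tilde O(n+u^2)$ algorithms of Bringmann [Br] and Jin [Ji]. Vaughn's simplified proof of that bound [Va] derives a subset-sum intersection theorem from Kneser's theorem and then builds a multiscale partition of the items. Zhou [Zh] recently reached $\tilde O(n+u^{1.961})$ for polynomially bounded inputs, with much heavier methods.

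### What is new

The contribution is the proof; we do not claim a speed record. The proof of Theorem 2 uses no FFT, merge tree, near-convexity or additive combinatorics. It does not even use the usual pigeonhole proximity theorem.

It combines two known ways to speed up the textbook dynamic program:

- All items of the same weight can be processed in one near-linear update (Kellerer and Pferschy [KP]; Axiotis and Tzamos [AT]).
- Processing items in random order allows a narrow table (He and Xu [HX], who also point to earlier uses in programming contests).

Our main observation is that one should interpolate between them. Using bundles of $s$ equal-weight items divides the number of updates by about $s$, until that number reaches the number of distinct weights. It widens the table only by a factor $\sqrt s$.

Our second observation is that the first item rejected by the greedy algorithm tells us whether to index the table by weight or by profit. This yields both minima, $u$ and $M$, at once. The inequality behind it is the classical reduced-cost bound [DH]. Working relative to the greedy solution is also standard [Pi, PRW].

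## 2. Proof of Theorem 2

For a vector $a$ and a set $T$, write $a(T)=\sum_{i\in T}a_i$.

Take all items of weight zero, and discard all items of profit zero or of weight above $W$. This increases no parameter. We keep the original $n$ as an upper bound on the number of items. If all remaining items fit together, we are done. Otherwise $n\ge2$, and $1\le u\le M$ because each single item is feasible.

### 2.1 Correcting the greedy solution

Sort the items by nonincreasing $p_i/w_i$, and let $G=\{1,\dots,b-1\}$ be the longest prefix that fits. For the analysis, fix an optimal set $X$ and let $S=G\mathbin\triangle X$. Thus $S$ is the set of items whose status must be flipped.

Put $\varepsilon_i=-1$ for $i\in G$ and $\varepsilon_i=1$ otherwise. Give each item a *step* $x_i$ and a *value* $v_i$:
$$(x_i,v_i)=\begin{cases}\varepsilon_i\,(w_i,\ p_i)&\text{if } w_b\le p_b,\\ \varepsilon_i\,(p_i,\,-w_i)&\text{if } w_b>p_b.\end{cases}$$
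The case depends only on item $b$, so it is the same for all items. For any set $T$, the weight and profit of $G\mathbin\triangle T$ are, in the two cases respectively,
$$\big(w(G)+x(T),\ p(G)+v(T)\big)\quad\text{and}\quad\big(w(G)-v(T),\ p(G)+x(T)\big).\tag{1}$$
In either case it follows that
$$x(T)=x(S)\ \text{ and }\ v(T)\ge v(S)\quad\Longrightarrow\quad G\mathbin\triangle T\text{ is feasible and optimal}.\tag{2}$$

**Lemma 3.** *We have $|x_i|\le2u$ for every $i\in S$. Moreover,*
$$\sum_{i\in S}|x_i|\le3M,\qquad 0\le x(S)\le u,\qquad \mathrm{OPT}\le p(G)+p_b .$$

*Proof.* Put
$$\alpha=\frac{w(X)-w(G)}{w_b},\qquad \beta=\frac{p(X)-p(G)}{p_b},\qquad d_i=\frac{p_i}{p_b}-\frac{w_i}{w_b}.$$
Then $\alpha<1$ because $w(X)\le W<w(G)+w_b$, and $\beta\ge0$ because $X$ is optimal. By the sorting, $d_i\ge0$ on $G$ and $d_i\le0$ outside $G$. Hence
$$\sum_{i\in S}|d_i|=d(G)-d(X)=\alpha-\beta<1.\tag{3}$$
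In particular $0\le\beta\le\alpha<1$, so $\mathrm{OPT}\le p(G)+p_b$. Also, $x(S)$ equals $\alpha w_b$ in the first case and $\beta p_b$ in the second. So $0\le x(S)\le\min\{w_b,p_b\}\le u$.

Now let $T\subseteq S$. By (3), $|p(T)/p_b-w(T)/w_b|\le1$. If $w_b\le p_b$, multiplying by $w_b$ gives $w(T)\le p(T)+u$. Otherwise, multiplying by $p_b$ gives $p(T)\le w(T)+u$. In both cases,
$$\sum_{i\in T}|x_i|\le\min\{w(T),p(T)\}+u .$$
For a singleton $T$, the right side is at most $2u$. For $T=S$, it is at most $2M+u\le3M$, because $S$ lies in the union of the two feasible sets $G$ and $X$. ∎

### 2.2 The algorithm

Let $\bar M=\min\{W,\,p(G)+p_b\}$. Lemma 3 and the bounds $p(G),p_b\le\mathrm{OPT}$ give $M\le\bar M\le2M$. Set
$$s=\lceil n/u\rceil,\qquad \sigma=\sqrt{6us\bar M},\qquad z=\sqrt{(c+1)\ln n},\qquad R=\lceil(1+z)\sigma\rceil .$$

1. **Bundle.** Group the items with $|x_i|\le2u$ by their signed step $x_i$. Cut each group arbitrarily into bundles of $s$ items, with at most one smaller bundle per group. The other items are never flipped.

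2. **Shuffle.** Put the bundles in uniformly random order $B_1,\dots,B_N$.

3. **Update.** Compute tables $D_0,\dots,D_N$ indexed by the integers in $[-R,R]$. Entries outside this range count as $-\infty$. Start with $D_0(0)=0$ and all other entries $-\infty$. If the items of $B_j$ have step $a$, set
$$D_j(t)=\max_{0\le k\le|B_j|}\big(D_{j-1}(t-ka)+V_j(k)\big),\tag{4}$$
where $V_j(k)$ is the sum of the $k$ largest values in $B_j$.

4. **Output.** Each finite entry $D_N(t)$ equals $v(T)$ for a set $T$ with $x(T)=t$, so (1) gives the weight and profit of $G\mathbin\triangle T$. Choose the most profitable feasible entry, recover $T$ by tracing back through (4), and return $G\mathbin\triangle T$.

A feasible entry always exists, since $D_N(0)\ge0$.

### 2.3 Correctness

By Lemma 3, every item of $S$ lies in a bundle. Let $S_j=S\cap(B_1\cup\dots\cup B_j)$, and suppose that
$$|x(S_j)|\le R\quad\text{for all }j.\tag{5}$$
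Taking $k=|S\cap B_j|$ in (4) shows by induction that $D_j(x(S_j))\ge v(S_j)$. Thus $D_N(x(S))\ge v(S)$, and the output is optimal by (2). It remains to show that (5) is likely.

> **Hoeffding's inequality** [Ho, Theorem 2]. Let $Z$ be a sum of independent random variables, each confined to an interval. If the squared lengths of the intervals sum to at most $\sigma^2$, then $\Pr[\,|Z-\mathbb EZ|>z\sigma\,]\le2e^{-2z^2}$ for every $z>0$.

For a bundle $B$, let $y_B=x(S\cap B)$. By Lemma 3,
$$\sum_By_B^2\ \le\ \max_B|y_B|\cdot\sum_B|y_B|\ \le\ 2us\cdot3M\ \le\ \sigma^2 .$$
View the shuffle as sorting the bundles by independent uniform times $\tau_B\in[0,1]$. Fix a bundle $B$ and condition on $\tau_B=\theta$. The partial sum $x(S_j)$ just after $B$ is processed equals
$$Z=y_B+\sum_{B'\ne B}y_{B'}\,\mathbf 1[\tau_{B'}<\theta].$$
The terms are independent, and $\mathbb EZ=(1-\theta)y_B+\theta\,x(S)$. We have $|y_B|\le\sigma$, and $|x(S)|\le u\le\sigma$ because $u\le\bar M$. So $|\mathbb EZ|\le\sigma$, and Hoeffding's inequality gives
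$$\Pr[\,|Z|>R\,]\le2e^{-2z^2}=2n^{-2(c+1)}\le n^{-(c+1)}.$$
This holds for every $\theta$. A union bound over the at most $n$ bundles shows that (5) fails with probability at most $n^{-c}$.

### 2.4 Running time

The next lemma is the standard concave update [KP, AT]. We include its proof for completeness.

**Lemma 4.** *Given $D_{j-1}$ and $V_j$, the table $D_j$ and a maximizing $k$ for each finite entry can be computed in time $O(R\log R)$.*

*Proof.* First remove the infinities. Let $C=\sum_i|v_i|$ and $L=2C+1$. Replace each $-\infty$ stored in $D_{j-1}$ by $-L$. Extend $V_j$ to a function $V$ on $\mathbb Z$, with slope $L$ to the left of $0$ and slope $-L$ to the right of $|B_j|$. The increments of $V$ are nonincreasing, so $V$ is concave. The originally finite candidates in (4) are at least $-C$, and all others are at most $C-L<-C$. So it suffices to reset results below $-C$ to $-\infty$ afterwards.

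Treat each residue class $\rho$ modulo $|a|$ separately, and write $E(q)=D_{j-1}(\rho+qa)$. We need $\max_q\,(E(q)+V(r-q))$ for every $r$, where $q$ and $r$ range over the same interval, of $m$ integers say.

For $q<q'$, concavity makes $V(r-q')-V(r-q)$ nondecreasing in $r$. Hence the largest maximizer $q(r)$ is nondecreasing in $r$. Find $q(r)$ for the middle $r$ by scanning. Then recurse on the smaller $r$ with candidates $q\le q(r)$, and on the larger $r$ with candidates $q\ge q(r)$. Each of the $O(\log R)$ levels of recursion costs $O(m)$, and the class sizes $m$ sum to $2R+1$. ∎

Sorting, bundling and computing all $V_j$ take time $O(n\log n)$. There are at most $4u$ distinct steps, so $N\le n/s+4u\le5u$. Also $N\le n$. Therefore
$$N^2s\le N^2\,\frac nu+N^2\le25un+5un=30un.$$
All updates together take time
$$O(NR\log R)=\tilde O\big(\sqrt{N^2s\cdot uM}\big)=\tilde O\big(u\sqrt{nM}\big).$$
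This proves Theorem 2, and with it Theorem 1. ∎

## 3. The near-convex convolution theorem

Nothing above depends on this section, and its notation is independent. We include it because the convolution theorem of [BC] is of interest in itself.

Call $f$ *$\Delta$-near convex* if $F\le f\le F+\Delta$ for some convex $F$.

**Theorem 5** ([BC, Theorem 3]). *Let $f:\{0,\dots,n\}\to\mathbb Z$ and $g:\{0,\dots,m\}\to\mathbb Z$ be $\Delta$-near convex, where $\Delta\ge1$ and $N=n+m\ge1$. Then $h(k)=\min_{i+j=k}(f(i)+g(j))$ can be computed for all $k$ in deterministic time $\tilde O(N\Delta)$.*

As in [BC, Va], we use the fact that each output has only $O(\Delta)$ candidate values. Like Bui [Bu], who builds on van der Hoeven [vdH], we cut the outputs greedily into blocks and use one dense polynomial product per block. The simplification is that our blocks are defined by tangents to a single convex sequence. Their costs then telescope, and no analysis of the two-dimensional region of relevant pairs is needed.

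*Proof.* Compute the lower convex hulls $F,G$ of $f,g$ in linear time. They are the largest convex functions below $f$ and $g$. Replace $\Delta$ by the least positive integer for which $f\le F+\Delta$ and $g\le G+\Delta$. This at most doubles $\Delta$.

Merge the sorted lists of increments of $F$ and $G$ into $\lambda_0\le\dots\le\lambda_{N-1}$, and put $\lambda_N=\lambda_{N-1}$. Suppose the first $k$ increments comprise $i_k$ from $F$ and $j_k$ from $G$. As these are the $k$ smallest,
$$H(k):=F(i_k)+G(j_k)=\min_{i+j=k}\big(F(i)+G(j)\big).$$
The increments of $H$ are the $\lambda_k$, and $h(k)\le f(i_k)+g(j_k)\le H(k)+2\Delta$.

For $0\le c\le N$, define the tangent $L_c(k)=H(c)+\lambda_c(k-c)$ and the gaps
$$F_c(i)=F(i)-F(i_c)-\lambda_c(i-i_c),\qquad G_c(j)=G(j)-G(j_c)-\lambda_c(j-j_c).$$
Both gaps are nonnegative, since the increments before $i_c$ and $j_c$ are at most $\lambda_c$ and the later ones are at least $\lambda_c$. Moreover,
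$$F_c(i)+G_c(j)=F(i)+G(j)-L_c(i+j).\tag{6}$$

**Blocks.** Let $c_0=0$. Let $c_{t+1}$ be the first $k\in(c_t,N]$ with $H(k)-L_{c_t}(k)>\Delta$, or $N+1$ if there is none. For each $t$ with $c=c_t\le N$, put $\ell_t=c_{t+3}-c_t$ and
$$I_t=\{i:\ |i-i_c|<\ell_t,\ F_c(i)\le3\Delta\},\qquad J_t=\{j:\ |j-j_c|<\ell_t,\ G_c(j)\le3\Delta\}.$$
By telescoping, $\sum_t\ell_t\le3(N+1)$.

**Claim.** *If $c_t\le k<c_{t+1}$ and $(i,j)$ attains $h(k)$, then $i\in I_t$ and $j\in J_t$.*

By (6),
$$F_c(i)+G_c(j)\le h(k)-L_c(k)\le H(k)+2\Delta-L_c(k)\le3\Delta,$$
so both gaps are at most $3\Delta$. Apply (6) to the pair $(i,j_c)$. For $k'=i+j_c$, it gives $H(k')-L_c(k')\le F_c(i)\le3\Delta$.

If $k'\ge c_{t+3}$, we would instead have
$$H(k')-L_c(k')=\sum_{r=c}^{k'-1}(\lambda_r-\lambda_c)\ \ge\ \sum_{e=t}^{t+2}\ \sum_{r=c_e}^{c_{e+1}-1}(\lambda_r-\lambda_{c_e})\ >\ 3\Delta,$$
because each inner sum equals $H(c_{e+1})-L_{c_e}(c_{e+1})>\Delta$. Hence $k'<c_{t+3}$, that is, $i-i_c<\ell_t$. Symmetrically, $j-j_c<\ell_t$. These two differences sum to $k-c\ge0$, so both also exceed $-\ell_t$. This proves the claim.

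**One product per block.** For $i\in I_t$ and $j\in J_t$, equation (6) gives
$$0\le f(i)+g(j)-L_c(i+j)\le8\Delta .$$
So the integer $f(i)+g(j)$ is determined by $i+j$ together with its own residue modulo $Q=8\Delta+1$. The nonzero terms of
$$\Big(\sum_{i\in I_t}x^iy^{f(i)\bmod Q}\Big)\Big(\sum_{j\in J_t}x^jy^{g(j)\bmod Q}\Big)$$
therefore reveal every pair $(i+j,\ f(i)+g(j))$ arising from $I_t\times J_t$. By the claim, taking minima gives $h(k)$ for $c_t\le k<c_{t+1}$.

Divide each factor by its lowest power of $x$ and substitute $x=y^{2Q}$. This leaves one product of polynomials of degree $O(\ell_t\Delta)$ with 0/1 coefficients, which the FFT computes in time $\tilde O(\ell_t\Delta)$. Summing over $t$ gives $\tilde O(N\Delta)$. ∎

## References

- **[AT]** K. Axiotis, C. Tzamos. Capacitated dynamic programming: faster Knapsack and graph algorithms. ICALP 2019. arXiv:1802.06440.
- **[BC]** K. Bringmann, A. Cassis. Faster 0-1-Knapsack via near-convex min-plus-convolution. ESA 2023. arXiv:2305.01593.
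- **[BDP]** K. Bringmann, A. Dürr, A. Polak. Even faster Knapsack via rectangular monotone min-plus convolution and balancing. ESA 2024. arXiv:2404.05681.
- **[Br]** K. Bringmann. Knapsack with small items in near-quadratic time. STOC 2024. arXiv:2308.03075.
- **[Bu]** H. D. Bui. Faster stable numerical polynomial multiplication. arXiv:2610.00387, 2026.
- **[DH]** R. S. Dembo, P. L. Hammer. A reduction algorithm for knapsack problems. *Methods of Operations Research* 36, 1980.
- **[Ho]** W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 1963.
- **[HX]** Q. He, Z. Xu. Simple and faster algorithms for Knapsack. SOSA 2024. arXiv:2308.11307.
- **[Ji]** C. Jin. 0-1 Knapsack in nearly quadratic time. STOC 2024. arXiv:2308.04093.
- **[KP]** H. Kellerer, U. Pferschy. Improved dynamic programming in connection with an FPTAS for the knapsack problem. *J. Comb. Optim.* 8, 2004.
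- **[Pi]** D. Pisinger. Linear time algorithms for knapsack problems with bounded weights. *J. Algorithms* 33, 1999.
- **[PRW]** A. Polak, L. Rohwedder, K. Węgrzycki. Knapsack and Subset Sum with small items. ICALP 2021.
- **[Va]** T. Vaughn. Simpler algorithms for Knapsack, Subset Sum, and min-plus convolution. arXiv:2609.37449, 2026.
- **[vdH]** J. van der Hoeven. Making fast multiplication of polynomials numerically stable. Preprint, 2008.
- **[Zh]** H. Zhou. Bounded Knapsack in truly subquadratic time. arXiv:2611.15792, 2026.
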